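\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem*{theo3}{Theorem 3}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[theo]
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{On smooth surfaces of maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth nondegenerate surface of degree $d$ in $\P^r$ has regularity at most $d-r+3$, by a theorem of Lazarsfeld. The curves attaining the analogous bound were classified by Gruson, Lazarsfeld and Peskine, and the problem has remained open for surfaces. We solve it for $r\geq 6$, in all degrees: if $d>r$, equality holds exactly for the rational scrolls having an extremal line. We prove the same in $\P^4$ and $\P^5$, apart from certain surfaces swept out by plane curves. We also show that adjoint curves lower the bound. In particular, for $r\geq 6$, a surface which is not birationally ruled is $(d-2r+8)$-regular.
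\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^r$, $r\geq 4$, be a smooth nondegenerate complex surface of degree $d$. A coherent sheaf $\F$ on a projective space is \emph{$m$-regular} if
$$H^i(\F(m-i))=0\qquad\text{for all } i\geq 1,$$
and $\reg(X)$ is the least $m$ for which the ideal sheaf $\I_X$ is $m$-regular. The regularity conjecture \cite{EG} bounds the regularity of a variety by its degree minus its codimension plus one. It fails for singular varieties \cite{MP}, but for smooth surfaces Lazarsfeld \cite{L}, completing work of Pinkham \cite{P}, proved
$$\reg(X)\leq d-r+3 .$$

For curves, the bound comes with a description of the equality case \cite{GLP}: outside the two lowest degrees, a curve of maximal regularity is rational and has an extremal secant line. In higher dimension the known results go in the other direction. Bertin \cite{B} classified the varieties having an extremal secant line and studied their regularity (see \cite{NP} for a correction concerning irrational scrolls). Brodmann, Lee, Park and Schenzel \cite{BLPS} described the surfaces whose general hyperplane section has maximal regularity. They also found smooth scrolls of regularity $d-r+3$ without any proper $(d-r+3)$-secant line. Kwak and Park \cite{KP} settled the equality case for $\O_X$, and point out that the one for $\I_X$ is open beyond curves.

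The following definition takes the examples of \cite{BLPS} into account. A line $l$ is \emph{extremal} for $X$ if $\O_l(-(d-r+3))$ is a quotient of $\I_X\otimes\O_l$. For $l\not\subset X$, this says that $l\cap X$ has length $d-r+3$. For $l\subset X$, it is a condition on the conormal bundle of $X$ along $l$. An extremal line prevents $\I_X(d-r+2)$ from being globally generated, so it forces $\reg(X)=d-r+3$. Our aim is the converse. As in \cite{GLP}, we leave aside the two lowest degrees, here $r-1$ and $r$, in which equality always holds.

\textbf{Conventions and notations:}
Projective bundles parametrize quotients. We put $V=H^0(\O_{\P^r}(1))$ and $q=h^1(\O_X)$, and write $K$ and $L$ for the canonical and hyperplane classes. The surface $X$ is \emph{$k$-normal} if $H^1(\I_X(k))=0$. A \emph{scroll} is a $\P^1$-bundle over a smooth curve whose fibers are embedded as lines. A \emph{$k$-secant line} meets $X$ in length at least $k$.

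We begin with scrolls.

\begin{theo1}
Let $X$ be a scroll with $d>r$ and $\reg(X)=d-r+3$. Then $X$ is rational and has an extremal line.
\end{theo1}

For the other surfaces, the adjoint system improves Lazarsfeld's inequality. This is an analogue of Noma's refinement \cite{N} of the bound for curves.

\begin{theo2}
If $r\geq 6$ and $2\leq j\leq\min\{h^0(K+L),\,r-4\}$, then
$$\reg(X)\leq d-r+4-j .$$
In particular $\reg(X)\leq d-2r+8$ if $r\geq 6$ and $X$ is not birationally ruled.
\end{theo2}

For $j=r-4$ this is within $2$ of the best possible bound. Indeed, a general conic bundle of large degree on a threefold rational normal scroll $S(1,a,b)$ meets the directrix line in $d-2r+6$ points.

Let us call a surface which is not a scroll \emph{special} in the following two cases:
\begin{itemize}
\item infinitely many $4$-secant lines pass through a general point of $X$, and either $r=5$, or $r=4$ and $q\geq 2$;
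\item $X$ is a conic bundle in $\P^5$ with infinitely many $3$-secant lines through a general point.
\end{itemize}
Special surfaces are swept out by plane curves. In the first case this is because the $4$-secant lines fill only a threefold \cite{Ran}, which carries a three-dimensional family of lines and so is a union of planes. Our main result is the following.

\begin{theo3}
Assume that $d>r$ and, if $r\leq 5$, that $X$ is not special. Then $\reg(X)=d-r+3$ if and only if $X$ is a rational scroll having an extremal line.
\end{theo3}

The classification is thus complete for $r\geq 6$. We have not been able to decide whether a special surface can have maximal regularity.

\section{Scrolls of maximal regularity}

Let $X=\P(\E)$ be a scroll over a curve $\Gamma$ of genus $g$, with projection $f$. It is given by an exact sequence
$$0\to M\to V\otimes\O_\Gamma\to\E\to 0 .$$
The bundle $M^*$ has rank $r-1$ and degree $d$. It is generated by $V^*\subset H^0(M^*)$, and it has no trivial quotient since $X$ is nondegenerate.

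\begin{theo}
Let $X$ be a scroll with $d>r$ and $\reg(X)=d-r+3$. Then $X$ is rational and has an extremal line.
\end{theo}

We first show that the criterion of \cite{GLP} for curves holds unchanged for $X$. The presentation of $f^*A$ below is the one used in \cite{B} and \cite{NP}.

\begin{lem}\label{glp}
Let $A$ be a line bundle on $\Gamma$ with $H^1(M\otimes A)=H^1(\wedge^2M\otimes A)=0$ and $a=h^0(A)\geq 2$. Then $\reg(X)\leq a$.
\end{lem}

\begin{proof}
Twist the Koszul resolution of $X\subset\Gamma\times\P^r$ by $A$ and push it forward to $\P^r$. The two vanishings give a presentation
$$H^0(M\otimes A)\otimes\O(-1)\to H^0(A)\otimes\O\to f^*A\to 0 .$$
Hence $X=\P(f^*A)$ is cut out in $\P^{a-1}\times\P^r$ by some number $n$ of forms of bidegree $(1,1)$. Let $\mathcal J$ be its ideal there. The Koszul complex of these forms has for its $i$-th term a sum of copies of $\O(-i,-i)$. Its homology sheaves $\mathcal H_i$ are supported on $X$, and since $X$ is smooth,
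$$0\to\mathcal H_1\to\O_X(-1,-1)^n\to\mathcal J/\mathcal J^2\to 0$$
is exact. On a ruling, $\mathcal J/\mathcal J^2$ has rank $a+r-3$ and degree $1-r$. So $\mathcal H_1(0,1)$ restricts to a subbundle of degree $2-a$ of a trivial bundle, and $\mathcal H_1(0,a-1)$ has no negative summand on any ruling. Thus $H^2(\mathcal H_1(0,a-1))=0$.

By the K\"unneth formula, for all $i\geq1$,
$$H^i(\O(-i,a-1-i))=H^{i+1}(\O(-i,a-2-i))=0 .$$
Chasing through the complex gives $H^1(\mathcal J(0,a-1))=H^2(\mathcal J(0,a-2))=0$. So $X$ is $(a-1)$-normal and $H^1(\O_X(a-2))=0$. Finally $H^2(\O_X(a-3))=0$, as $X$ is a scroll.
\end{proof}

\begin{lem}
If $g\geq 1$ and $d>r$, then $\reg(X)\leq d-r+2$.
\end{lem}

\begin{proof}
We apply Lemma \ref{glp} to a general $A$ of degree $g-1+a$, where $a=d-r+2$. We use that a smooth scroll in $\P^4$ has $g\leq 1$ \cite{La}.

\emph{Suppose $g\geq 2$.} Starting from $M^*$, divide repeatedly by a line subbundle of maximal degree among those generically generated by a section coming from $V^*$. After $r-3$ steps, of degrees $l_1,\dots,l_{r-3}$, we reach a quotient $Q$ of rank $2$ and degree $m=d-\sum l_i$. Each $l_i$ is positive, since a nontrivial bundle needs more generating sections than its rank.

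We claim that some $l_i$ is at least $2$. Otherwise each step kills exactly one section. The quotient of rank $3$ is then generated by a five-dimensional space of sections, none of which vanishes on a divisor of degree $2$. The kernel of the evaluation map therefore defines a scroll of genus $g$ embedded in $\P^4$, which is impossible. So $\sum l_i\geq r-2$.

Three general sections generate $Q$, which gives $h^0(\det Q)\geq 3$, hence $m\geq 4$. The quotient line bundles of $Q$ have degree at least $2$. So $Q$ is either semistable or an extension of line bundles, with slopes at most $m-2$ in both cases. It follows that $M^*$ and $\wedge^2M^*$ are filtered by semistable bundles of rank at most $2$, each with slope bounded by one of the numbers
$$m,\qquad l_i+m-2,\qquad l_i+l_{i'}\quad (i\neq i').$$
All of these are at most $a$. By Raynaud's theorem \cite{Ray}, a semistable bundle of rank at most $2$ and slope at least $g-1$ has no $H^1$ after a general twist of degree $0$. So $A$ satisfies the hypotheses of Lemma \ref{glp}.

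\emph{Suppose $g=1$.} The case $r=4$ is covered by Lemma \ref{p4} below, so let $r\geq 5$. The indecomposable summands of $M^*$ are semistable, and each has degree larger than its rank. List their slopes $\mu_1\geq\dots\geq\mu_{r-1}$, summand by summand, each repeated according to the rank. On an elliptic curve, a semistable bundle of nonnegative degree has no $H^1$ after a general twist of degree $0$. So it suffices to show $\mu_1+\mu_2\leq a$, that is
$$\textstyle S:=\sum_{i\geq 3}(\mu_i-1)\geq 1 .$$
This is clear if some summand involves only indices $i\geq3$. If $M^*$ is indecomposable, then $S=(r-3)(d-r+1)/(r-1)\geq 1$. There remains the case $M^*=N_1\oplus N_2$ with $N_1$ of rank one. If two independent sections of $V^*$ lay in $N_1$, they would span a line of $\P^r$ meeting every ruling; this line would lie in $X$ and dominate $\Gamma$. Hence $\deg N_2=h^0(N_2)\geq r$, and $S\geq 2(r-3)/(r-2)\geq 1$.
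\end{proof}

\begin{proof}[Proof of Theorem 1]
We now know that $\Gamma=\P^1$. Write $M=\bigoplus\O(-m_i)$ with $m_1\geq m_2\geq\dots\geq 1$. Lemma \ref{glp} gives $\reg(X)\leq m_1+m_2$. Hence $m_1+m_2=d-r+3$, and $m_i=1$ for $i\geq 3$. Since $\O_X$ is $1$-regular, $X$ is not $k$-normal for $k=m_1+m_2-2\geq 2$.

Let $\F=(V\otimes\O)/\O(-1)^{r-3}$. It is globally generated of rank $4$, with $H^0(\F)=V$, and
\begin{equation}\label{ci}
0\to\O(-m_1)\oplus\O(-m_2)\to\F\to\E\to 0
\end{equation}
is exact. As $S^kV\to H^0(S^k\F)$ is onto, the kernel $\mathcal R$ of $S^k\F\to S^k\E$ has $H^1(\mathcal R)\neq 0$. This kernel is the cokernel of
\begin{equation}\label{kos}
S^{k-2}\F(-m_1-m_2)\to S^{k-1}\F(-m_1)\oplus S^{k-1}\F(-m_2).
\end{equation}
We claim that, for a suitable splitting of $M$, there is a surjection $\F\to\O^2$. Then \eqref{ci} is a sequence of the kind used in \cite[Theorem 1]{B}.

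Assume first that $m_2\geq 2$, and let $\F^+$ be the ample part of $\F$. Then $H^1(S^{k-1}\F^+(-m_i))=0$ for $i=1,2$, so $\F\neq\F^+$. Suppose that $\F=\O\oplus\F^+$, and let $g_i\colon\O(-m_i)\to\O$ be the components of \eqref{ci}. Their common zeros form the fiber of $X\to\P^r$ over a point, so the ideal $(g_1,g_2)$ is $\O$ or $\O(-1)$. Filter \eqref{kos} by the degree $n$ in $\F^+$. For $n\leq k-2$, the cokernel of the graded map is, up to torsion, $S^n\F^+\otimes(g_1,g_2)$. It has no $H^1$, and neither has the piece $n=k-1$. This contradicts $H^1(\mathcal R)\neq0$.

Assume now that $m_2=1$, and let $\F'=(V\otimes\O)/\O(-1)^{r-2}$. As above, $H^1(S^{k-1}\F'(-m_1))\neq 0$. Since $k=m_1-1\geq 2$, the bundle $\F'$ has a summand of degree at most $1$. A trivial summand would give a fiber of $X\to\P^r$ of length at least $m_1$. So $\O(1)$ is a quotient of $\F'$. The map $V\otimes\O\to H^0(\O(1))\otimes\O$ sends $\O(-1)^{r-2}$ into a subbundle $\O(-1)$, and we choose $\O(-1)^{r-3}$ in its kernel. This proves the claim.

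The quotient $\O^2$ defines a line $l$. By \eqref{ci}, the scheme $X\cap l$ is isomorphic to the zero scheme, in $\Gamma\times l$, of two forms of bidegrees $(m_1,1)$ and $(m_2,1)$. If $l\not\subset X$, its length is $m_1+m_2$ and $l$ is extremal.

Suppose $l\subset X$. If $l$ were a ruling, then dividing by its equation would give two forms without common zeros but with intersection number $k>0$. So $l$ is a section of $f$, and the map $M\to\O^2$ has image $\O(-1)$. Its kernel consists of the linear forms vanishing on the tangent planes to $X$ along $l$. Hence
$$N^*_{X|\P^r}(1)|_l=\O(-1)^{r-3}\oplus\O(1-m_1-m_2),$$
and $l$ is again extremal.
\end{proof}

\section{The regularity of surfaces having adjoint curves}

Lazarsfeld's proof bounds the regularity of a bundle on $\P^3$ by a first Chern class. Adjoint curves give sections of its dual. We show that they lower the bound when they are independent outside a finite set, and then prove this independence.

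\begin{theo}
If $r\geq 6$ and $2\leq j\leq\min\{h^0(K+L),\,r-4\}$, then
$$\reg(X)\leq d-r+4-j .$$
In particular $\reg(X)\leq d-2r+8$ if $r\geq 6$ and $X$ is not birationally ruled.
\end{theo}

\begin{lem}\label{wedge}
Let $G$ be a $0$-regular sheaf on $\P^N$, $N\geq 3$, locally free outside a finite set, with $c_1(G)=c$.
\begin{enumerate}
\item The dual $G^*$ is $c$-regular.
\item If a map $\O(1)^j\to G$ is injective on fibers outside a finite set, then $G^*$ is $(c-j+1)$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Exterior powers of a $0$-regular sheaf which is locally free outside a finite set are $0$-regular. This is seen as for vector bundles \cite[\S1.8]{PAG}, by tensoring with a linear resolution, because homology with finite support does not affect the argument. Let $\rho$ be the rank of $G$. The map $(\wedge^{\rho-1}G)(-c)\to G^*$ is an isomorphism outside a finite set, which gives (1).

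In (2), the cokernel $\mathcal S$ is $0$-regular of rank $\rho-j$. The sheaf $\wedge^{\rho-1}G$ is filtered by quotients, with finitely supported kernels, of the sheaves
$$\wedge^i(\O(1)^j)\otimes\wedge^{\rho-1-i}\mathcal S .$$
These have finite support if $i<j-1$, and are $(1-j)$-regular if $i\geq j-1$. So $\wedge^{\rho-1}G$ is $(1-j)$-regular.
\end{proof}

The next lemma is the computation of \cite{L}, in a form which also applies to inner projections.

\begin{lem}\label{laz}
Let $\pi$ be a finite morphism from a smooth surface to $\P^3$, with $(\pi^*\O(1))^2=n$. Let $B$ be the direct image of a line bundle, with $h^0(B)=1$ and $H^1(B(-1))=0$. Let
$$F=\O\oplus\O(-1)^u\oplus\O(-2)^v\longrightarrow B$$
be surjective outside a finite set and injective on $H^0(F(1))$, with kernel $\K$. Then $\K^*(-2)$ is $0$-regular with first Chern class $n-u-2$, and $\K$ is $(n-u)$-regular.
\end{lem}

\begin{proof}
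The sheaf $\K$ is reflexive, and $0\to F^*\to\K^*\to\mathcal Ext^1(B,\O)\to 0$ is exact. By Serre duality, the groups $H^i(\K^*(-2-i))$ for $i=1,2,3$ are dual to $H^1(B(-1))$, to the cokernel of $H^0(F)\to H^0(B)$, and to the kernel of $H^0(F(1))\to H^0(B(1))$. All three vanish. Now apply Lemma \ref{wedge}~(1).
\end{proof}

Let $\pi\colon X\to\P^3$ be the projection from a general $\Lambda=\P^{r-4}$. Its fibers have length at most $3$. So the monomials of degree at most $2$ in the $r-3$ remaining coordinates give, as in \cite{L}, an exact sequence
\begin{equation}\label{outer}
0\to\K\to\O\oplus\O(-1)^{r-3}\oplus\O(-2)^{\binom{r-2}{2}}\to\pi_*\O_X\to 0
\end{equation}
with $\K$ locally free. If $H^1(\K(k))=0$, then $X$ is $k$-normal. If $\K$ is $m$-regular, then so is $X$. Dualizing \eqref{outer} gives
$$H^0(\K^*(-3))=H^0(X,K+L).$$

Let us see what it means for $\sigma\in H^0(K+L)$ to vanish, as a section of $\K^*(-3)$, at a point of $\P^3$. Such a point is a space $\Pi=\P^{r-3}$ containing $\Lambda$. Let $\Theta=\P^{r-2}$ contain $\Pi$ and meet $X$ transversally in a set $\Delta$, and let $\ell$ be the equation of $\Pi$ in $\Theta$. Restrict \eqref{outer} to the line of $\P^3$ given by $\Theta$. On this line, $H^0(\K^*(-2-i))$ is, for $i=1,2$, the space of functionals on $H^0(\O_\Delta(i))$ which kill the forms of degree $i$. After choosing vectors over the points of $\Delta$, the section $\sigma$ thus gives a family of residues $(c_x(\sigma))_{x\in\Delta}$, with $c_x(\sigma)=0$ exactly when $\sigma(x)=0$ on $X$. If $\sigma$ vanishes at $\Pi$, its restriction to the line is divisible by $\ell$. So there is a family $b=(b_x)$ with
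\begin{equation}\label{res}
c_x(\sigma)=\ell(x)\,b_x\ \text{ for all } x\in\Delta,\qquad \sum_{x\in\Delta}b_xQ(x)=0\ \text{ for all quadrics } Q .
\end{equation}

One class of surfaces needs separate attention. Call $\lambda$ a \emph{vertex line} if the projection from the line $\lambda$ maps $X$ onto a curve. The next lemma is a case of known results on Roth varieties \cite{I} and on nonbirational projections \cite{CC}; we include the proof.

\begin{lem}\label{roth}
Let $r\geq 6$.
\begin{enumerate}
\item There are finitely many vertex lines. Each gives a morphism $X\to\P^1$ whose fibers $\Phi$ are plane curves of some degree $\mu$, with $K+L=(\mu-2)L+(\delta-1)\Phi$ for some $\delta\geq r-2$.
\item Let $H$ be a general hyperplane. If the projection of $X\cap H$ from a point $p\in H$ is not birational onto its image, then $p$ lies on a vertex line.
\end{enumerate}
\end{lem}

\begin{proof}
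(1) A vertex line $\lambda$ meets $X$, since the projection is not finite. If $\lambda\cap X$ were finite, it would be curvilinear, and an exceptional curve of its blow-up would map onto a line. The image of $X$ is a nondegenerate curve in $\P^{r-2}$, so this is impossible, and $\lambda\subset X$.

The system $|L-\lambda|$ is thus base point free, and the projection gives a fibration of $X$ by plane curves $\Phi$. As $\lambda\cdot\Phi=L\cdot\Phi=\mu>0$, its base is $\P^1$, and $L-\lambda=\delta\Phi$ with $\delta\geq r-2$. Then $d=1+\mu\delta$ and $\lambda^2=1-\mu\delta<0$, which gives the finiteness. Finally $X$ embeds in $\P(\O^2\oplus\O(\delta))$ as a divisor of class $\mu L+\Phi$, and adjunction gives the formula.

(2) Take an irreducible family of such pairs $(H,p)$ dominating the dual space, and let $Z$ be the locus of the points $p$. It is not a point. It lies in the secant variety of $X$, so $\dim Z\leq5<r$. A general $p\in Z$ therefore occurs for infinitely many $H$, and the projection of $X$ itself from $p$ is not birational.

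For general $x\in X$, take a second point $x'=x+\alpha p$ of $X$, with $\alpha\neq0$. Then $\langle p,T_xX\rangle=\langle p,T_{x'}X\rangle$. Move $p$ along a curve in $Z$, keeping $x$ fixed, and differentiate $x'$. The tangent line $\lambda$ to this curve at $p$ is seen to lie in the $3$-space $\langle p,T_xX\rangle$. So $\lambda$ meets the general tangent plane of $X$, and is a vertex line.
\end{proof}

\begin{lem}\label{key}
With $j$ as in the theorem, let $W\subset H^0(K+L)$ be a general subspace of dimension $j$. For general $\Lambda$, the map $W\otimes\O\to\K^*(-3)$ is injective on fibers outside a finite set.
\end{lem}

\begin{proof}
Otherwise the degeneracy locus meets every plane of $\P^3$. Fix a general hyperplane $H$ and let $C=X\cap H$; no nonzero element of $W$ vanishes on $C$. For a general $\Lambda\subset H$, there is then a $\Pi$ with $\Lambda\subset\Pi\subset H$ at which some nonzero $\sigma\in W$ vanishes.

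In the dual space $H^*=\P^{r-1}$, the center $\Lambda$ becomes a general plane and $\Pi$ a line in it. We obtain an irreducible family $\mathcal V$ of such lines, with a member in the general plane. So
$$\dim\mathcal V\geq 3(r-3)-(r-3)=2r-6 .$$
These lines sweep out either $H^*$ or a hypersurface. In the second case, the general plane section of the hypersurface is irreducible and contains a line, so the hypersurface is a hyperplane.

\emph{First case: the lines sweep out $H^*$.} A general $\Theta\in H^*$ lies on a family of lines of $\mathcal V$ of dimension at least $r-4\geq j$. By uniform position, the set $\Delta=C\cap\Theta$ is in linearly general position, and any $j$ of its points impose independent conditions on $W$.

Let $D\subset\Theta^*$ be the set of $\ell$ for which \eqref{res} has a solution $(\sigma,b)\neq(0,0)$ with $\sigma\in W$. It is closed, of dimension at least $j$. So it contains a form $\ell$ vanishing at $j$ given points of $\Delta$. The corresponding $\sigma$ vanishes at these points, hence $\sigma=0$. Then $b$ is supported on the points of $\Delta$ lying on the hyperplane $\ell=0$. These are linearly independent, so $b=0$, a contradiction.

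\emph{Second case: the lines sweep out the hyperplane dual to a point $p\in H$.} By dimension, a general $\Pi$ through $p$ belongs to $\mathcal V$. Let $\mu$ be the degree of the projection of $C$ from $p$ onto its image, and let $\Theta\subset H$ be a general hyperplane through $p$. Then $\Delta\setminus\{p\}$ is a union of sets $\Delta_i$, each made of $\mu$ points on a line through $p$, and these lines are in linearly general position.

Choose linear forms $\ell_0,\ell_1$ vanishing at $p$, with $\ell_1$ general and $\ell_0$ vanishing on $\Delta_i$ exactly for $i\leq j$. Apply \eqref{res} to $\ell=\ell_0+\varepsilon\ell_1$, multiply by $\varepsilon$, and let $\varepsilon$ tend to $0$. In the limit we find a nonzero $\sigma\in W$ such that
$$\sum_{i\leq j}\ \sum_{x\in\Delta_i}c_x(\sigma)\frac{Q(x)}{\ell_1(x)}=0$$
for all quadrics $Q$ through $p$. Take $Q=w_iw$, where $w\in V$ is arbitrary, and $w_i\in V$ vanishes at $p$ and on $\Delta_1,\dots,\Delta_j$ except $\Delta_i$. Since $w_i/\ell_1$ is constant on $\Delta_i$, we get
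\begin{equation}\label{trace}
\sum_{x\in\Delta_i}c_x(\sigma)\,w(x)=0\qquad\text{for all } w\in V,\ i\leq j .
\end{equation}

If $\mu\leq 2$, then $\sigma$ vanishes on $j$ general fibers of the projection, which is impossible. If $\mu\geq 3$, then $p=\lambda\cap H$ for a vertex line $\lambda$, and the $\Delta_i$ are line sections of distinct fibers $\Phi$. The forms of degree $\mu-2$ cut a subspace of codimension $1$ in $H^0(\O_{\Delta_i})$, whereas \eqref{trace} defines one of codimension $2$. Moreover $|(\delta-1)\Phi|$ separates any $j$ fibers. By Lemma \ref{roth}~(1), the equations \eqref{trace} therefore have rank at least $j$ on $H^0(K+L)$. For each of the finitely many $\lambda$, the data $(H,\Theta,\Delta_1,\dots,\Delta_j)$ vary in an irreducible family. So for general $W$ and general data, \eqref{trace} forces $\sigma=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
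By Lemma \ref{laz} and Kodaira vanishing, $G=\K^*(-2)$ is $0$-regular with $c_1(G)=d-r+1$. By Lemmas \ref{key} and \ref{wedge}~(2), $\K$ is $(d-r+4-j)$-regular, hence so is $X$.

If $X$ is not birationally ruled, then $\chi(\O_X)\geq 0$ and $K\cdot L\geq 0$. Riemann--Roch gives $h^0(K+L)\geq d/2$, and Clifford's theorem on a hyperplane section gives $d/2\geq r-1$. So we may take $j=r-4$.
\end{proof}

\section{The classification of surfaces of maximal regularity}

\begin{theo}
Assume that $d>r$ and, if $r\leq 5$, that $X$ is not special. Then $\reg(X)=d-r+3$ if and only if $X$ is a rational scroll having an extremal line.
\end{theo}

Throughout this section $d>r$ and $k=d-r+1$. By \cite[Theorem B]{KP}, the sheaf $\O_X$ is then $k$-regular. So $\reg(X)\leq d-r+2$ as soon as $X$ is $k$-normal. We prove $k$-normality in three situations not reached by Theorem 2. The first also follows from the results of \cite{KwP} on projections.

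\begin{lem}\label{dp}
If $K+L=0$, then $X$ is $k$-normal.
\end{lem}

\begin{proof}
The ring $R=\bigoplus H^0(mL)$ is Gorenstein with canonical module $R(-1)$. Over $S=\operatorname{Sym}V$, its minimal resolution is self-dual, so $\operatorname{Tor}_i(R,\mathbb C)_n$ is dual to $\operatorname{Tor}_{r-2-i}(R,\mathbb C)_{r-n}$. Since $V\subset R_1$, we have $\operatorname{Tor}_m(R,\mathbb C)_n=0$ for $m\geq 1$ and $n\leq m$. Hence $R$ has generators of degree at most $1$ and relations of degree $2$.

The module $R/(S\cdot1)$, which has finite length, is thus the cokernel of a map $S(-2)^n\to S(-1)^{d-r}$. Let $\K$ be the kernel of the associated map of sheaves. Then $\K^*(-2)$ is $0$-regular with first Chern class $d-r$. By Lemma \ref{wedge}~(1), $H^1(\I_X(k))=H^1(\K(k))=0$.
\end{proof}

\begin{lem}\label{p4}
If $r=4$ and $q\leq 1$, then $X$ is $k$-normal.
\end{lem}

\begin{proof}
A smooth surface on a quadric of $\P^4$ is a complete intersection or is linked to a plane, and has regularity $\lfloor d/2\rfloor+1\leq d-2$. So assume that $X$ lies on no quadric. By Severi's theorem, $X$ is linearly normal.

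Take $\K$ as in \eqref{outer} and let $G=\K^*(-3)$, so that $\K(k)=\wedge^2G$. Serre duality and Kodaira vanishing give
$$h^1(G(-1))=q,\qquad H^1(G)=H^2(G(-2))=H^3(G(-3))=0 .$$
If $q=0$, then $G$ is $0$-regular and $H^1(\wedge^2G)=0$. If $q=1$, the nonsplit extension
$$0\to G\to G'\xrightarrow{\ e\ }\O(1)\to 0$$
has $G'$ $0$-regular, and gives $0\to\wedge^2G\to\wedge^2G'\to G(1)\to 0$. Put $U=H^0(\O_{\P^3}(1))$. The maps $H^0(G')\to U$ and $H^0(G')\otimes U\to H^0(G'(1))$ are onto. A section of $G(1)$ thus comes from a tensor whose image in $U\otimes U$ is skew, that is, from a sum of tensors $u\otimes e(u')-u'\otimes e(u)$. So it lifts to $\wedge^2G'$, and $H^1(\wedge^2G)=0$ again.
\end{proof}

In the remaining cases we project from a point of $X$, which lowers the degree by one. The fibers of this projection may be arbitrarily long, so monomials of degree $2$ no longer suffice. We recover the higher monomials by differentiating with respect to the center.

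\begin{lem}\label{inner}
Let $r\leq 5$ and $a\in\{1,2\}$, and assume that $X$ is not a scroll. Assume that, at a general point $x\in X$, the sections of $K+L$ generate the jets of order $a-1$, and that only finitely many $(a+2)$-secant lines pass through $x$. Then $X$ is $k$-normal.
\end{lem}

\begin{proof}
Let $\tilde X$ be the blow-up of $X$ at $x$, with exceptional curve $E$. Since $X$ contains only finitely many lines, the projection $\varphi\colon\tilde X\to\P^{r-1}$ from $x$ is finite. It is birational onto its image and maps $E$ onto a line $\lambda$.

The set $T_xX\cap X$ is finite. Indeed, no fixed line lies in all tangent planes, and by C.~Segre's theorem a surface with a two-dimensional family of plane curves lies in $\P^3$ or has degree at most $4$. So the fiber of $\varphi$ over a general point of $\lambda$ is a reduced point. Also, all but finitely many fibers of $\varphi$ have length at most $a$.

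If $r=4$, put $\pi=\varphi$. If $r=5$, let $\pi\colon\tilde X\to\P^3$ be the composition of $\varphi$ with the projection from a general point of $\P^4$. Take coordinates $y_0,\dots,y_3$ on $\P^3$, a further coordinate $s$ on $\P^{r-1}$ (absent if $r=4$), and a last coordinate $t$ with $t(x)\neq0$. For $b\leq a$, the monomials $s^mt^n$ with $n\leq b$ and $m+n\leq i$ define a map
$$\textstyle\bigoplus\O_{\P^3}(-m-n)\longrightarrow\pi_*\O_{\tilde X}(bE).$$
Let $B_{b,i}$ be its image and $\K_{b,i}$ its kernel.

A general projection of a space curve to the plane creates only nodes. Restricting to a general plane, we see that all but finitely many fibers of $\pi$ have length at most $2$, and that they are embedded by $\varphi$ if $a=1$. So the above map is onto outside a finite set for $(b,i)=(1,1)$, $(a,2)$ and $(a-1,1)$. The group $H^1(\pi_*\O(bE)(-1))$ is dual to $H^1(\O_X(K+L)\otimes\mathfrak m_x^b)$, which vanishes by Kodaira's theorem and the hypothesis on jets. Lemma \ref{laz}, with $n=d-1$, now gives
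\begin{equation}\label{van}
H^1(\K_{a,2}(k))=H^2(\K_{1,1}(k))=H^2(\K_{a-1,1}(k))=0 .
\end{equation}

On $\P^{r-1}$, let $\B_i\subset\varphi_*\O(iE)$ be the subsheaf generated by $1,t,\dots,t^i$. Then $\B_i/\B_{i-1}=(\O/J_i)(-i)$, where $J_i$ consists of the leading coefficients of the relations of degree $i$ in $t$. These are the partial elimination ideals of \cite{Gr}. By the description of the fibers of $\varphi$, the ideal $J_i$ has finite colength in $\I_\lambda$ for $i\geq a$.

Similarly, if $r=5$ and $i\geq 2$, then $B_{a,i}/B_{a,i-1}=(\O^{a+1}/N_i)(-i)$. Here $N_i$ consists of the coefficients of $s^i,\dots,s^{i-a}t^a$ in the relations of $\K_{a,i}$. The sheaf $N_2$ has finite colength in $\N$, where $\N=\O^2$ if $a=1$ and $\N=\O^2\oplus\I_\lambda$ if $a=2$.

\emph{Step 1: differentiation.} Write $\partial_v$ for the derivative along a vector $v$, acting on homogeneous rational functions. We claim that
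\begin{equation}\label{der}
\partial_vJ_i\subset J_{i+1}\ \text{ for } v\in\lambda,\qquad \partial_vN_i\subset N_{i+1}\ \text{ for all } v .
\end{equation}
This is a local form of the Borel invariance of generic initial ideals \cite{Gr}.

Let $z$ be the coordinates on $\P^{r-1}$. The projection from a nearby point $x'\in X$, normalized by $t(x')=1$, is given by $z-t\,z(x')$. Apply generic flatness to the finitely generated algebra $\bigoplus\B_i/\B_{i-1}$, formed over the family of these projections. As $x$ is general, any local relation $P(z,t)$ of degree $i$ in $t$ extends to a family of relations of degree at most $i$ in $t$:
$$P\bigl(x';\,z-t\,z(x'),\,t\bigr)=0\quad\text{on } X .$$
Differentiate at $x'=x$ in a tangent direction, which is a point $v$ of $\lambda$. We get a relation equal to $-t\,\partial_vP$ plus terms of degree at most $i$ in $t$. This proves the first inclusion. For the second, keep $x$ fixed and move the center in $\P^4$, which replaces $y$ by $y-\varepsilon sv$. The same argument gives a relation of total degree $i+1$ in $(s,t)$, still of degree at most $a$ in $t$, with the same leading form as $-s\,\partial_vP$.

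We use \eqref{der} through the following remark. Let $N\subset\mathcal M$ and $N'\subset\mathcal M'$ be inclusions of finite colength between subsheaves of a trivial bundle, with $v$ outside the supports of the quotients. Suppose that $\partial_v$ maps $N$ into $N'$, and maps $\mathcal M$ onto $\mathcal M'$ on the completed stalks away from $v$. It then induces a surjection $(\mathcal M/N)(m)\to(\mathcal M'/N')(m-1)$. So if $H^0(\mathcal M(m))$ maps onto the first space, then $H^0(\mathcal M'(m-1))$ maps onto the second.

\emph{Step 2: every section of $\B_a(k)$ is a polynomial.} By \eqref{van}, this holds for the sections of $B_{a,2}(k)$, which is the assertion if $r=4$. Let $r=5$. From $0\to\K_{1,1}\to\K_{a,2}\to N_2(-2)\to0$ and \eqref{van} we get $H^1(N_2(k-2))=0$. So $H^0(\N(k-2))$ maps onto $\N/N_2$.

For general $v$, the derivative $\partial_v$ maps both $\N$ and $\O^{a+1}$ onto $\O^{a+1}$ on completed stalks. By \eqref{der} and the remark, for all $i\geq3$ the sheaf $\O^{a+1}/N_i$ has finite length and $H^0(\O(k-i))^{a+1}$ maps onto it. Now a section of $\B_a(k)$ lies in some $B_{a,i}(k)$. Subtracting polynomials, we bring it down step by step to $B_{a,2}(k)$.

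\emph{Step 3: conclusion.} The sheaf $B_{a-1,1}$ has finite colength in the direct image of $\B_{a-1}$ on $\P^3$. So \eqref{van} gives $H^1(\B_{a-1}(k))=0$. Together with Step 2, this shows that the forms of degree $k-a$ map onto $H^0((\O/J_a)(k-a))$. In particular $H^0(\I_\lambda(k-a))$ maps onto $\I_\lambda/J_a$.

For general $v\in\lambda$, the derivative $\partial_v$ maps $\I_\lambda$ onto itself on the completed stalks away from $v$. By \eqref{der} and the remark, $H^0(\I_\lambda(k-i))$ maps onto $\I_\lambda/J_i$ for all $i\geq a$. As $\lambda$ is a line, the forms of degree $k-i$ then map onto $H^0((\O/J_i)(k-i))$.

The union of the $\B_i$ is the direct image of $\O_{X\setminus\{x\}}$, so any section of $\O_X(k)$ lies in some $\B_i(k)$. Subtracting polynomials, we bring it down to $\B_a(k)$, where Step 2 applies.
\end{proof}

\begin{proof}[Proof of Theorem 3]
An extremal line gives $\reg(X)=d-r+3$, as noted in the introduction. For the converse, by Theorem 1 it is enough to show that $X$ is $k$-normal when it is not a scroll.

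As $d\geq5$, the surface $X$ is then neither a scroll nor a Veronese surface. By the theorem of Sommese and Van de Ven \cite{SV}, $K+L$ is globally generated, and it is big unless $K+L=0$ or $X$ is a conic bundle. If $K+L=0$, we apply Lemma \ref{dp}. Otherwise $h^0(K+L)\geq 2$, and for $r\geq 6$ Theorem 2 with $j=2$ gives $\reg(X)\leq d-r+2$.

Let $r\leq5$. If $r=4$ and $q\leq1$, we apply Lemma \ref{p4}. This includes all conic bundles in $\P^4$, since these are rational or elliptic (Ellia--Sacchiero and Braun--Ranestad; see \cite[Theorem 0.2]{ADS}). If $X$ is a conic bundle in $\P^5$, then, as it is not special, Lemma \ref{inner} applies with $a=1$. In all remaining cases $|K+L|$ defines a generically finite morphism, so it generates $1$-jets at a general point. Since $X$ is not special, Lemma \ref{inner} applies with $a=2$.
\end{proof}

\end{document}
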